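\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dV}{\,\mathrm{d}v_g}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Lichnerowicz equations by direct minimization]{Finite-energy solutions to Einstein-scalar field Lichnerowicz equations by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, and a necessary correction, of the existence theorem of Bieganowski, d'Avenia, and Schino for
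\[
-\Delta u+V(x)u=\cB(x)|u|^{2^*-2}u+\frac{\cA(x)}{|u|^{2^*}u},\qquad u\in H^1(M),
\]
on a complete Riemannian manifold $M$. As printed, their theorem bounds $\cB$ only on the support of an auxiliary function, and we show by a smooth counterexample that it is false in that form. After adding the global inequality on $\cB$ that the original proof uses tacitly, we prove it with the same constants and a stronger conclusion: we obtain a solution, rather than a supersolution, whatever the signs of $\cB$ and of the Ricci curvature. The proof minimizes the energy on a ball and makes one truncated variation. It needs no regularization, mountain pass, regularity theory, or approximation of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Initial data for the Einstein equations coupled to a scalar field are subject to a system of constraints. The conformal method turns one of them, the Hamiltonian constraint, into a semilinear elliptic equation with a critical power and a negative power, known as the \emph{Einstein-scalar field Lichnerowicz equation}; see \cite{CIP} for the derivation.

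On compact manifolds, Hebey, Pacard, and Pollack \cite{HPP} solved this equation under a smallness condition by applying the mountain pass theorem to regularized problems. Stable solutions were then studied in \cite{Premoselli,GN}. Recently, Bieganowski, d'Avenia, and Schino \cite{BDS} adapted the method of \cite{HPP} to complete manifolds and rough coefficients. Their main theorem is the subject of this paper.

Let $(M,g)$ be a smooth, connected, complete Riemannian manifold without boundary, of dimension $N\ge3$, and write $p:=2^*=\frac{2N}{N-2}$ and $v_\pm:=\max\{\pm v,0\}$. We study
\begin{equation}\label{eq:main}
-\Delta u+V(x)u=\cB(x)|u|^{p-2}u+\frac{\cA(x)}{|u|^{p}u},\qquad u\in H^1(M),
\end{equation}
under the standing assumptions of \cite{BDS}:
\begin{itemize}
\item[(A)] $0\le\cA\in L^1_{\mathrm{loc}}(M)$ and $\cA\ne0$;
\item[(B)] $\cB\in L^{p}_{\mathrm{loc}}(M)$ and $\cB_+\ne0$;
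\item[(V)] $V\in L^\infty(M)$, and the spectrum of $-\Delta+V$ on $L^2(M)$ has positive infimum.
\end{itemize}
We set
\[
\langle u,v\rangle:=\int_M(\nabla u\nabla v+Vuv)\dV,\qquad \|u\|:=\langle u,u\rangle^{1/2},
\]
and let $S$ be the least constant such that $\int_M|v|^p\dV\le S\|v\|^p$ on $H^1(M)$. A quotient $\cA/|v|^s$ with $s>0$ is understood to be $0$ where $\cA=0$, and $+\infty$ where $\cA>0$ and $v=0$. The following terminology is also that of \cite{BDS}.

\begin{Def}
Let $u\in H^1(M)$ be such that $\cB|u|^{p-1}$ and $\cA/|u|^{p+1}$ are locally integrable. We call $u$ a \emph{supersolution} to \eqref{eq:main} if
\begin{equation}\label{eq:super}
\langle u,\varphi\rangle\ge\int_M\cB|u|^{p-2}u\varphi\dV+\int_M\frac{\cA\varphi}{|u|^pu}\dV
\end{equation}
for all nonnegative $\varphi\in\cC_0^\infty(M)$, and a \emph{solution} if equality holds for all $\varphi\in\cC_0^\infty(M)$.

A function $u\in H^1(M)$ has \emph{finite energy} if $\cB|u|^p$ and $\cA/|u|^p$ belong to $L^1(M)$. It is \emph{positive} if its essential infimum on each geodesic ball is positive.
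\end{Def}

Here is the existence result.

\begin{Th}\label{thm:main}
Let $(M,g)$ have Ricci curvature bounded below and satisfy $\inf_{x\in M}\mathrm{vol}_g(B(x,1))>0$, and assume \textup{(A)}, \textup{(B)}, and \textup{(V)}. Let $K,\Theta>0$ and $\psi\in H^1(M)$ be such that, with $b_\pm:=|\cB_\pm|_{L^\infty(\supp\psi)}$,
\begin{gather}
\cB\in L^\infty(\supp\psi),\qquad\int_M\cB|\psi|^p\dV>0,\label{eq:H1}\\
\|\psi\|^p\int_M\frac{\cA}{|\psi|^p}\dV\le\frac{K}{(Sb_+)^{N-1}},\label{eq:H2}\\
N\Theta^2+(N-2)\frac{b_-}{b_+}\Theta^p+(N-2)\frac{K}{\Theta^p}\le2.\label{eq:H3}
\end{gather}
Assume also that
\begin{equation}\label{eq:G}\tag{G}
\cB_+\in L^\infty(M)\quad\text{and}\quad\int_M\cB|v|^p\dV\le Sb_+\|v\|^p\quad\text{for all }v\in H^1(M).
\end{equation}
Then \eqref{eq:main} has a nonnegative finite-energy solution $u$. If $\cB\ge0$, then $u$ is positive.
\end{Th}

\begin{Rem}
This statement compares with \cite[Theorem 1.2]{BDS} as follows.
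\begin{enumerate}[label=(\roman*)]
\item The hypotheses are identical, except that \eqref{eq:G} is not listed in \cite{BDS}. \emph{Without \eqref{eq:G} the statement in \cite{BDS} is false}, by Theorem \ref{thm:non} below.

\item The proof in \cite{BDS} does use \eqref{eq:G}. Just before Remark 3.3 there, a lower bound for the energy of a multiple of $\psi$ is extended to a whole sphere of $H^1(M)$. This amounts to applying the inequality in \eqref{eq:G} to every $v$, while the stated hypotheses give it only for $v$ vanishing outside $\supp\psi$. The boundedness of $\cB_+$ is no further restriction: inserting in that inequality a bump function concentrating at a Lebesgue point $x$ of $\cB$ gives $\cB(x)\le C(N)Sb_+$.

\item Our conclusion is stronger. In \cite{BDS}, $u$ is claimed to be a supersolution in general, and a positive solution if both $\cB$ and the Ricci curvature are nonnegative. See also Remark \ref{rem:pos}.

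\item Alternatively, one can correct the statement by omitting \eqref{eq:G} and replacing $b_+$ with $|\cB_+|_{L^\infty(M)}<+\infty$. Our proof covers this version too, since it uses $b_+$ only as a positive number for which \eqref{eq:H2}, \eqref{eq:H3}, and \eqref{eq:G} hold.
\end{enumerate}
\end{Rem}

The next two examples show what remains true under the printed hypotheses alone.

\begin{Ex}
Condition \eqref{eq:G} holds whenever $\cB\le b_+$ a.e.\ in $M$. It is therefore automatic if $\supp\psi=M$, as in \cite[Theorem 3.1]{HPP} and \cite[Example 1.4]{BDS}. By \eqref{eq:H2}, this is always the case when $\supp\cA=M$.
\end{Ex}

\begin{Ex}
Suppose that all the hypotheses hold except possibly \eqref{eq:G}. The coefficient $\min\{\cB,b_+\}$ agrees with $\cB$ a.e.\ on $\supp\psi$ and satisfies \eqref{eq:G}. Theorem \ref{thm:main} applies to it, and the resulting function solves the original equation in the interior of $\supp\psi$.
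\end{Ex}

We now describe the proof. The argument in \cite{BDS} passes through three nested limits: along a Palais--Smale sequence, in a regularization parameter, and along approximations of $\cA$ and $\cB$. A Harnack inequality controls the singular term in the last two. We work instead with the singular energy itself and allow it to take the value $+\infty$. It attains its minimum on a suitable ball at an interior point $u\ge0$. Given a test function $\varphi$, the energy stays finite when $u$ is moved slightly in the direction $\max\{\varphi,-ku\}$, and the error caused by this truncation has a favourable sign. Letting $k\to+\infty$ gives the equation, with no lower bound on $u$ required. Positivity is read off afterwards.

These ingredients have precedents. The radius of the ball and the comparison with a multiple of $\psi$ come from \cite{HPP}, with the constants of \cite{BDS}. The closest approach is that of Gicquaud and Nguyen \cite[Theorem 4.2]{GN}. On compact manifolds, they minimize a regularized energy on a smaller ball, where it is convex, and remove the regularization with the help of a subsolution. Weak lower semicontinuity of critical functionals on small balls is well known; see, e.g., \cite{FF}. Our truncation is a variant of the test function $(u+\varepsilon\varphi)_+$ used for singular Dirichlet problems by Sun, Wu, and Long \cite{SWL}. Strong singularities were treated variationally in \cite{Sun,SZ}, under the assumption that some function has finite energy.

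Finally, the following nonexistence result shows that \eqref{eq:G} cannot be dropped.

\begin{Th}\label{thm:non}
Let $M$ be compact (for instance, a round sphere) and let $V=1$. There are smooth functions $\cA\ge0$, $\cB\ge1$, $\psi$ and constants $K,\Theta>0$ that satisfy every hypothesis of Theorem \ref{thm:main} except \eqref{eq:G}, and for which \eqref{eq:main} has no nonnegative supersolution.
\end{Th}

Section \ref{S:prel} lists the classical facts that we use. Section \ref{S:min} contains the minimization argument, and Section \ref{S:proofs} the proofs of Theorems \ref{thm:main} and \ref{thm:non}. No result of \cite{BDS} is used.

\section{Preliminaries}\label{S:prel}

\subsection{Sobolev spaces on manifolds}

The space $H^1(M)$ is the completion of $\cC_0^\infty(M)$ in the norm $(\int_M(|\nabla v|^2+v^2)\dV)^{1/2}$, which is equivalent to $\|\cdot\|$ by (V). If the Ricci curvature is bounded below and $\inf_x\mathrm{vol}_g(B(x,1))>0$, then $H^1(M)\hookrightarrow L^p(M)$, that is, $S<+\infty$; see \cite[Chapter 3]{Hebey}. This is our only use of these two assumptions.

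By Rellich's theorem on compact subdomains, every bounded sequence in $H^1(M)$ has a subsequence that converges weakly and a.e. If $v,w\in H^1(M)$, then $\max\{v,w\}\in H^1(M)$, and its gradient equals $\nabla v$ a.e.\ on $\{v>w\}$ and $\nabla w$ a.e.\ on $\{v\le w\}$. Moreover, $\nabla v=0$ a.e.\ on $\{v=0\}$, and $|v|$ has the same norm as $v$; see \cite[Section 7.4]{GT}.

\subsection{Two classical results}

\begin{Prop}[Brezis--Lieb lemma \cite{BL}]\label{prop:BL}
Let $\mu$ be a measure. If $(u_n)_n$ is bounded in $L^p(\mu)$ and $u_n\to u$ $\mu$-a.e., then $u\in L^p(\mu)$ and
\[
\int|u_n|^p\,\mathrm{d}\mu=\int|u|^p\,\mathrm{d}\mu+\int|u_n-u|^p\,\mathrm{d}\mu+o(1).
\]
\end{Prop}

The second result is needed only for positivity. It is \cite[Theorem 8.18]{GT} with exponent $1$, read in a coordinate chart, so it involves no curvature assumption.

\begin{Prop}[Weak Harnack inequality]\label{prop:H}
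Let $\Omega\subset M$ be open, $\omega\ge0$, and let $0\le u\in H^1(M)$ satisfy $-\Delta u+\omega u\ge0$ weakly in $\Omega$. Then each point of $\Omega$ has an open neighbourhood $U$ such that $\int_Uu\dV\le C\essinf_Uu$ for some $C>0$.
\end{Prop}

\section{Minimization on a ball}\label{S:min}

In this section we assume (A), (B), (V), $S<+\infty$, and $\cB_+\in L^\infty(M)$. The functionals
\[
J(v):=\frac12\|v\|^2-\frac1p\int_M\cB|v|^p\dV,\qquad
I(v):=J(v)+\frac1p\int_M\frac{\cA}{|v|^p}\dV
\]
then map $H^1(M)$ into $(-\infty,+\infty]$, and $I(v)<+\infty$ exactly when $v$ has finite energy.

\begin{Prop}\label{prop:main}
Let $\rho>0$ and $D:=\{v\in H^1(M):\|v\|\le\rho\}$. Suppose that
\begin{equation}\label{eq:geom}
J(v)\ge\frac{\|v\|^2}{N}\quad\text{for all }v\in D,\qquad\text{and}\qquad\inf_DI\le\frac{\rho^2}{N}.
\end{equation}
Then \eqref{eq:main} has a nonnegative finite-energy solution.
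\end{Prop}

\begin{proof}
\textbf{Step 1: $I$ attains its minimum on $D$ at an interior point.}
Let $(u_n)_n\subset D$ be a minimizing sequence with $I(u_n)<+\infty$. Since $I(|v|)=I(v)$, we may take $u_n\ge0$. Along a subsequence, $u_n\to u$ weakly and a.e., with $0\le u\in D$.

Both $J(u_n)$ and $\int_M\cA u_n^{-p}\dV$ are nonnegative, so both are bounded. By Fatou's lemma,
\begin{equation}\label{eq:Fatou}
\int_M\frac{\cA}{u^p}\dV\le\liminf_n\int_M\frac{\cA}{u_n^p}\dV<+\infty.
\end{equation}
Hence $u>0$ a.e.\ on $\{\cA>0\}$, and in particular $u\ne0$. Weak convergence gives
\[
\|u_n\|^2=\|u\|^2+\|u_n-u\|^2+o(1),
\]
so for large $n$ we have $u_n-u\in D$, and thus $J(u_n-u)\ge0$.

The integrals $\int_M\cB_+u_n^p\dV$ are bounded by the Sobolev inequality. So are the integrals $\int_M\cB_-u_n^p\dV$, because $J(u_n)$ is bounded. Applying Proposition \ref{prop:BL} to the two measures $\cB_\pm\dV$, we get
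\[
J(u_n)=J(u)+J(u_n-u)+o(1)\ge J(u)+o(1).
\]
Together with \eqref{eq:Fatou}, this yields $I(u)=\inf_DI$; in particular, $u$ has finite energy. Finally, since $\cA\ne0$,
\[
\frac{\|u\|^2}{N}\le J(u)<I(u)\le\frac{\rho^2}{N},
\]
and therefore $\|u\|<\rho$.

\smallskip
\textbf{Step 2: $u$ solves \eqref{eq:main}.}
Fix $\varphi\in\cC_0^\infty(M)$, of any sign, and $k\ge1$. Put
\[
\varphi_k:=\max\{\varphi,-ku\}\in H^1(M).
\]
Then $|\varphi_k|\le|\varphi|$. For all small $t>0$ we have $u+t\varphi_k\ge u/2$ and $u+t\varphi_k\in D$. Thus $\cA(u+t\varphi_k)^{-p}$ is integrable, and the inequality $I(u)\le I(u+t\varphi_k)$ can be written as
\[
\int_M\frac1{pt}\left(\frac{\cA}{u^p}-\frac{\cA}{(u+t\varphi_k)^p}\right)\dV\le\frac{J(u+t\varphi_k)-J(u)}{t}.
\]
Let $t\downarrow0$. The integrand on the left is integrable and increases to $\cA u^{-p-1}\varphi_k$, because $s\mapsto s^{-p}$ is convex; so monotone convergence applies. On the right we use dominated convergence, with the majorant $|\cB\varphi|(u+|\varphi|)^{p-1}$, which is integrable by (B) and H\"older's inequality. We obtain
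\begin{equation}\label{eq:var}
\int_M\frac{\cA\varphi_k}{u^{p+1}}\dV\le\langle u,\varphi_k\rangle-\int_M\cB u^{p-1}\varphi_k\dV<+\infty.
\end{equation}
If $\varphi\ge0$, then $\varphi_k=\varphi$, so \eqref{eq:var} shows that $\cA u^{-p-1}\in L^1_{\mathrm{loc}}(M)$. Hence each term of
\[
f:=\cB u^{p-1}+\frac{\cA}{u^{p+1}}-Vu
\]
is locally integrable. For a general $\varphi$, \eqref{eq:var} now gives
\begin{align*}
\int_Mf\varphi_k\dV\le\int_M\nabla u\nabla\varphi_k\dV
&=\int_{\{\varphi>-ku\}}\nabla u\nabla\varphi\dV-k\int_{\{\varphi\le-ku\}}|\nabla u|^2\dV\\
&\le\int_{\{\varphi>-ku\}}\nabla u\nabla\varphi\dV.
\end{align*}
Let $k\to+\infty$. At each point where $u>0$, eventually $\varphi>-ku$ and $\varphi_k=\varphi$. Almost everywhere on $\{u=0\}$ we have $\nabla u=0$ and $\cA=0$, hence also $f=0$. Dominated convergence, with the majorants $|f\varphi|$ and $|\nabla u||\nabla\varphi|$, yields
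\[
\int_Mf\varphi\dV\le\int_M\nabla u\nabla\varphi\dV.
\]
The same inequality holds for $-\varphi$, so it is an equality.
\end{proof}

\section{Proof of the main results}\label{S:proofs}

For the existence theorem, it remains to check \eqref{eq:geom} and positivity.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:H1}, $\psi\ne0$ and $b_+>0$. The hypotheses are unchanged when $\psi$ is multiplied by a positive constant, so we may assume $\|\psi\|=1$. Define $\rho>0$ by $Sb_+\rho^{p-2}=1$. If $\|v\|\le\rho$, then \eqref{eq:G} gives
\[
J(v)\ge\frac12\|v\|^2-\frac{Sb_+}{p}\|v\|^p\ge\Bigl(\frac12-\frac1p\Bigr)\|v\|^2=\frac{\|v\|^2}{N}.
\]
Since $(p-2)(N-1)=p+2$, condition \eqref{eq:H2} reads $\int_M\cA|\psi|^{-p}\dV\le K\rho^{p+2}$. By \eqref{eq:H3} we have $\Theta<1$, so $\Theta\rho\psi\in D$. Using \eqref{eq:H1} to discard the term with $\cB$, and then \eqref{eq:H3}, we find
\[
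I(\Theta\rho\psi)\le\frac{\Theta^2\rho^2}{2}+\frac{K\rho^2}{p\,\Theta^p}
=\frac{\rho^2}{2N}\Bigl(N\Theta^2+(N-2)\frac{K}{\Theta^p}\Bigr)\le\frac{\rho^2}{N}.
\]
Thus \eqref{eq:geom} holds, and Proposition \ref{prop:main} provides a nonnegative finite-energy solution $u$.

If $\cB\ge0$, then $-\Delta u+|V|_{L^\infty}u\ge0$ in $M$. By Proposition \ref{prop:H}, each point has a neighbourhood on which either $u=0$ a.e.\ or $\essinf u>0$. These alternatives split $M$ into two disjoint open sets. As $M$ is connected and $u\ne0$, the second one holds at every point. Geodesic balls are relatively compact by completeness, so $u$ is positive.
\end{proof}

\begin{Rem}\label{rem:pos}
For positivity it suffices that $\cB_-\in L^\infty_{\mathrm{loc}}(M)$. Indeed, on a relatively compact open set $\Omega$ we then have $-\Delta u+C(u+u^{p-1})\ge0$ for some $C>0$. By density, this inequality can be tested with $e^{-u}\varphi$, where $0\le\varphi\in\cC_0^\infty(\Omega)$. Since $s+s^{p-1}\le C'(e^s-1)$ for $s\ge0$, the function $w:=1-e^{-u}$ satisfies
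\[
\int_M(\nabla w\nabla\varphi+CC'w\varphi)\dV\ge\int_Me^{-u}|\nabla u|^2\varphi\dV\ge0.
\]
The last paragraph of the proof applies to $w$, and $u\ge w$.
\end{Rem}

We end with the counterexample. Conditions \eqref{eq:H1}--\eqref{eq:H3} do not see the values of $\cB$ outside $\supp\psi$, and we make these values large.

\begin{proof}[Proof of Theorem \ref{thm:non}]
Take
\[
\Theta:=(N-1)^{-1/2},\qquad K:=(N-1)^{-\frac{2(N-1)}{N-2}},
\]
so that $N\Theta^2+(N-2)K\Theta^{-p}=2$. Choose nonzero, nonnegative smooth functions $\psi$ and $h$ with disjoint supports and $\int_Mh\dV=1$. Choose a nonzero smooth $\cA\ge0$ with support in $\{\psi>0\}$, and so small that
\[
\|\psi\|^p\int_M\frac{\cA}{\psi^p}\dV\le\frac{K}{S^{N-1}}.
\]
Let $\cB:=1+\lambda h$ with $\lambda>0$. Then $b_+=1$ and $b_-=0$, so all the hypotheses of Theorem \ref{thm:main} other than \eqref{eq:G} hold for every $\lambda$.

Let $\zeta$ be the smooth solution of $-\Delta\zeta+\zeta=h$, which is positive by the maximum principle. The numbers
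\[
c:=\min_M\zeta,\qquad a:=\int_M\cA^{\frac1{p+2}}\dV
\]
are positive and do not depend on $\lambda$.

Suppose that $u\ge0$ is a supersolution, and put $m:=\int_Mu\dV$. Then $m>0$, because $\cA u^{-p-1}$ is integrable. Taking $\varphi=\zeta-c\ge0$ in \eqref{eq:super} gives
\[
\int_Mhu\dV-cm=\langle u,\zeta-c\rangle\ge0.
\]
Jensen's inequality for the probability measure $h\dV$ then yields $\int_Mhu^{p-1}\dV\ge(cm)^{p-1}$. Also, by H\"older's inequality,
\[
a=\int_M\Bigl(\frac{\cA}{u^{p+1}}\Bigr)^{\frac1{p+2}}u^{\frac{p+1}{p+2}}\dV
\le\Bigl(\int_M\frac{\cA}{u^{p+1}}\dV\Bigr)^{\frac1{p+2}}m^{\frac{p+1}{p+2}}.
\]
Taking $\varphi=1$ in \eqref{eq:super}, we conclude that
\[
m\ge\lambda\int_Mhu^{p-1}\dV+\int_M\frac{\cA}{u^{p+1}}\dV\ge\lambda(cm)^{p-1}+\frac{a^{p+2}}{m^{p+1}}.
\]
The second term on the right forces $m\ge a$, and the first then forces $\lambda c^{p-1}a^{p-2}\le1$. Hence there is no nonnegative supersolution when $\lambda>c^{1-p}a^{2-p}$.
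\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS} B.~Bieganowski, P.~d'Avenia, and J.~Schino, \emph{Finite-energy solutions to Einstein-scalar field Lichnerowicz equations on complete Riemannian manifolds}, arXiv:2603.09889 (March 2026).

\bibitem{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CIP} Y.~Choquet-Bruhat, J.~Isenberg, and D.~Pollack, \emph{The constraint equations for the Einstein-scalar field system on compact manifolds}, Classical Quantum Gravity \textbf{24} (2007), 809--828.

\bibitem{FF} F.~Faraci and C.~Farkas, \emph{A quasilinear elliptic problem involving critical Sobolev exponents}, Collect. Math. \textbf{66} (2015), 243--259.

\bibitem{GN} R.~Gicquaud and T.~C. Nguyen, \emph{Solutions to the Einstein-scalar field constraint equations with a small TT-tensor}, Calc. Var. Partial Differential Equations \textbf{55} (2016); arXiv:1502.05164.

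\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{Hebey} E.~Hebey, \emph{Sobolev Spaces on Riemannian Manifolds}, Lecture Notes in Mathematics 1635, Springer, Berlin, 1996.

\bibitem{HPP} E.~Hebey, F.~Pacard, and D.~Pollack, \emph{A variational analysis of Einstein-scalar field Lichnerowicz equations on compact Riemannian manifolds}, Comm. Math. Phys. \textbf{278} (2008), 117--132.

\bibitem{Premoselli} B.~Premoselli, \emph{Effective multiplicity for the Einstein-scalar field Lichnerowicz equation}, Calc. Var. Partial Differential Equations \textbf{53} (2015), 29--64.

\bibitem{Sun} Y.~Sun, \emph{Compatibility phenomena in singular problems}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{143} (2013), 1321--1330.

\bibitem{SWL} Y.~Sun, S.~Wu, and Y.~Long, \emph{Combined effects of singular and superlinear nonlinearities in some singular boundary value problems}, J. Differential Equations \textbf{176} (2001), 511--531.

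\bibitem{SZ} Y.~Sun and D.~Zhang, \emph{The role of the power 3 for elliptic equations with negative exponents}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 909--922.

\end{thebibliography}

\end{document}
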